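\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\bw}{\mathbf w}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\mathrm e}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent$#1^0$.\ }

\title{The minimax resolution in detecting harmonic oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sum of $d$ harmonic oscillations with unknown, arbitrarily close frequencies is to be detected from $N$ observations in white Gaussian noise. Juditsky and Nemirovski showed that this can be done with risk $\alpha$ once the uniform norm of the signal exceeds $O(d^3\ln(2d)\sqrt{\ln(N/\alpha)/N})$. Later results reduce the exponent of $d$ to $3/2$, up to logarithmic factors. We determine the smallest detectable norm within an absolute constant factor, for all $N$, all $d\ge2$ and all $\alpha\le1/4$. For $d\le\sqrt N$ it is
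\[
\frac d{\sqrt N}\sqrt{\ln\frac{N\ln N}{d^2\alpha}},
\]
and it is attained by a test built on the periodograms of $O(\ln N)$ blocks of observations. The upper bounds remain valid in the presence of a nuisance with known frequencies, $d$ being then the total number of frequencies.
\end{abstract}

\section{Introduction}

We study a testing problem of Juditsky and Nemirovski \cite{JN}. The data are
\begin{equation}\label{obs}
y_t=x_t+\xi_t,\qquad 0\le t<N,
\end{equation}
with independent $\xi_t\sim\mathcal N(0,1)$, and there are two hypotheses on the real sequence $x$.
\begin{itemize}
\item \textsl{Nuisance hypothesis} $H_0$: $x$ is a combination of $d_n$ oscillations with given frequencies.
\item \textsl{Signal hypothesis} $H_1(\rho)$: $x$ contains, in addition, $d_s$ oscillations with unknown frequencies, and its uniform distance from $H_0$ on the observation horizon is at least $\rho$.
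\end{itemize}
The \emph{resolution} $\rho_*$ is the infimum of those $\rho$ for which both error probabilities can be kept at or below a given $\alpha$. Put $d_*=d_n+d_s$. The main theorem of \cite{JN}, which concerns a test based on the maximum of the periodogram, and the lower bound proved there for a particular nuisance give, for large $N$,
\begin{equation}\label{old}
O(1)\,d_s\sqrt{\ln(1/\alpha)/N}\le\rho_*\le O(1)\,d_*^3\ln(2d_*)\sqrt{\ln(N/\alpha)/N}.
\end{equation}
Here and below, $O(1)$ stands for a positive absolute constant.

Subsequent work narrows this gap in two ways. The proof of (\ref{old}) rests on one-sided filters which reproduce the signal, an idea going back to \cite{Nem}. Better filters were found in \cite{HJNO,Os}; they lower the exponent of $d_*$ to $2$. Alternatively, one can pass through the Euclidean norm. Ostrovskii \cite{Os} showed that, without nuisance, a signal with $d$ frequencies is detectable when its $\ell_2$-norm exceeds $\sqrt d$ times logarithmic factors. The uniform norm of such a signal is at most of order $d/\sqrt N$ times its $\ell_2$-norm (see \cite{Kos,Er} for continuous time and \cite{HJNO,Os} for discrete time). This gives the exponent $3/2$, the best we are able to extract from the literature. The recent theorem of Cai, Chen, Shao and Wang \cite{CCSW} on the sparsity of such signals in a fixed Haar--Fourier basis leads, by the same route, to the same exponent. Both steps of this route are essentially sharp, so it cannot give more. Exact detection boundaries are known for well separated frequencies \cite{CEL}.

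We show that the correct exponent is $1$. It is attained by the following \emph{block test}.
\begin{quote}
Take the whole horizon, and also blocks of lengths about $1,2,4,\dots$ which grow as they recede from either of its ends. Accept $H_0$ if, after some nuisance is subtracted from $y$, all the entries and all the normalized discrete Fourier coefficients on all the blocks have modulus at most $\sqrt{2\ln(10N/\alpha)}$.
\end{quote}
By Theorem \ref{th1}, this test has risk at most $\alpha$ as soon as
\begin{equation}\label{new}
\rho\ge O(1)\min\{1,d_*/\sqrt N\}\sqrt{\ln(N/\alpha)}.
\end{equation}
We also find the correct logarithmic factor. Let
\begin{equation}\label{rate}
\varrho^2(N,d,\alpha)=\min\left\{\ln\frac N\alpha,\ \
\frac{d^2}N\ln\Bigl(\e+\frac{N\ln N\,\ln(1/\alpha)}{d^2}\Bigr)+\min\Bigl\{1,\frac{d^2}N\Bigr\}\ln\frac1\alpha\right\}.
\end{equation}
Our main result (Theorems \ref{th2} and \ref{th3}) is that, for $N\ge3$, $d_s\ge2$ and $\alpha\le1/4$,
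\begin{equation}\label{main}
O(1)\,\varrho(N,d_s,\alpha)\le\rho_*\le O(1)\,\varrho(N,d_*,\alpha).
\end{equation}
The upper bound holds for every nuisance. The lower bound holds without nuisance, and for the periodic nuisance of any period $d_n\le N/2$.

We add several comments.
\begin{itemize}
\item[A.] The two sides of (\ref{main}) agree within a constant factor when $d_n\le O(1)d_s$. In particular, no bound in terms of $N$, $d_*$ and $\alpha$ can be better than ours. We do not determine the resolution when $d_n$ is much larger than $d_s$; see Remark \ref{remn}.
\item[B.] For $d\le\sqrt N$, $\varrho$ has the order displayed in the abstract. The block test, which does not use $d_s$, attains the order $\varrho(N,d_*,\alpha)$ when $d_*\le N^{c}$ with a fixed $c<1/2$, and when $d_*\ge\sqrt{N\ln N}$. In between we use a second test. For instance, with $d=\sqrt N$, fixed $\alpha$ and no nuisance, the resolution has order $\sqrt{\ln\ln N}$.
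\item[C.] The upper bounds come from a deterministic fact: \textsl{the uniform norm of a sum of $d$ oscillations is at most $O(d/\sqrt N)$ times its largest block Fourier coefficient.} With the whole horizon as the only block, $d$ would have to be replaced by $d^2$ (Remark \ref{remone}). The proof starts from the Christoffel function, whose use in this subject is due to \cite{Os}. Geometric decompositions of the horizon near its ends also appear in \cite{Os}, and the basis of \cite{CCSW} plays a similar role. The new step is Lemma \ref{mainlemma}, which lets all the scales share a single budget of order $d$.
\end{itemize}

Section \ref{sprob} states the problems. Sections \ref{sup} and \ref{slow} present the upper and the lower bounds. The proofs occupy Section \ref{sproof} and the Appendix.

\section{Problem description}\label{sprob}

We keep the setting of \cite{JN}. Let $\Delta$ be the shift on two-sided real sequences, $(\Delta x)_t=x_{t-1}$. Let $\Omega_d$ consist of the collections $\bw=\{\omega_1,\dots,\omega_d\}$ which are invariant, modulo $2\pi$ and with multiplicities, under change of sign. Put
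\[
p_\bw(\zeta)=\prod_{l=1}^d(1-\e^{i\omega_l}\zeta),\qquad
\cS[\bw]=\{x:p_\bw(\Delta)x\equiv0\},\qquad \cS_d=\bigcup_{\bw\in\Omega_d}\cS[\bw].
\]
Repeated frequencies correspond to polynomial amplitudes. We have $\cS_0=\{0\}$ and $\cS_d+\cS_{d'}\subset\cS_{d+d'}$. The norms $\|x\|_p$ and the inner product $\langle x,x'\rangle$ of sequences always refer to the horizon $0\le t<N$. Let also $\cS^\epsilon[\bw]=\{x:\|p_\bw(\Delta)x\|_\infty\le\epsilon\}$ and $\cS^\epsilon_d=\bigcup_{\bw\in\Omega_d}\cS^\epsilon[\bw]$.

A nuisance set $\mathcal Z$ and a signal set $\mathcal X$ define the hypotheses
\[
H_0=\mathcal Z,\qquad H_1(\rho)=\Bigl\{x\in\mathcal Z+\mathcal X:\ \inf_{z\in\mathcal Z}\|x-z\|_\infty\ge\rho\Bigr\}.
\]
Given $d_s\ge1$ and $\overline\bw\in\Omega_{d_n}$, the problems of \cite{JN} are as follows.
\begin{itemize}
\item[$(P_1)$] $\mathcal Z=\{0\}$, that is, $d_n=0$, and $\mathcal X=\cS_{d_s}$.
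\item[$(P_2)$] $\mathcal Z=\cS[\overline\bw]$ and $\mathcal X=\cS_{d_s}$.
\item[$(N_1)$] $\mathcal Z=\cS^{\epsilon_n}[\overline\bw]$ and $\mathcal X=\cS_{d_s}$.
\item[$(N_2)$] $\mathcal Z=\cS^{\epsilon_n}[\overline\bw]$ and $\mathcal X=\cS^{\epsilon_s}_{d_s}$.
\end{itemize}
A parameter $\epsilon_n$ or $\epsilon_s$ absent from a problem is taken to be zero. The \emph{risk} of a test $\varphi:\mathbf R^N\to\{0,1\}$ is the supremum of its error probability over $x\in H_0\cup H_1(\rho)$, and $\rho_*$ is the infimum of those $\rho$ for which some test has risk at most $\alpha$.

Throughout, $N\ge3$, $0<\alpha\le1/4$, and
\[
K=\ln N>1,\qquad\lambda=\ln(1/\alpha)>1.
\]
We write $A\lesssim B$ for $A\le O(1)B$, and $A\asymp B$ when $A\lesssim B\lesssim A$.

\section{Block tests and upper resolution bounds}\label{sup}

Define $j_*$ by $2^{j_*+1}\le N<2^{j_*+2}$. The family $\cI$ of \emph{blocks} consists of the horizon $I_*=\{0,\dots,N-1\}$, the intervals
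\[
I_j=\{t\in\mathbf Z:2^{j-1}\le t+1<2^{j+1}\},\qquad0\le j\le j_*,
\]
and their mirror images $N-1-I_j$. Note that $2^j\le|I_j|\le2^{j+1}$. There are $O(K)$ blocks, of total length at most $4N$. We split $\cI$ into five \emph{groups} of pairwise disjoint blocks: $\{I_*\}$, the $I_j$ with even $j$, the $I_j$ with odd $j$, and the mirror images of the last two groups. For $I\in\cI$, the unitary Fourier transform on $I$ is
\[
[F_Ix](\mu)=|I|^{-1/2}\sum_{t\in I}x_t\mu^t,\qquad\mu^{|I|}=1.
\]

\emph{The block test.} Let
\[
\|x\|_*=\max\Bigl\{\|x\|_\infty,\ \max_{I\in\cI}\|F_Ix\|_\infty\Bigr\},\qquad q=\sqrt{2\ln(10N/\alpha)}.
\]
We accept $H_0$ if and only if the value of the convex program $\inf_{z\in\mathcal Z}\|y-z\|_*$ is at most $q$.

\begin{theorem}\label{th1}
In problems $(P_1)$ and $(P_2)$, the block test has risk at most $\alpha$ whenever $\rho$ satisfies $(\ref{new})$ with a suitable absolute constant. The same holds in $(N_1)$ and $(N_2)$ provided that
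\begin{equation}\label{small}
N^{d_n+1/2}\epsilon_n+N^{d_s+1/2}\epsilon_s\le q.
\end{equation}
\end{theorem}

Up to a constant factor, (\ref{small}) is the condition of \cite[Theorem 3.2]{JN}.

\emph{The excess test.} When $d$ is close to $\sqrt N$, it pays to lower the threshold and to add up the excesses over it, as in testing for sparse vectors (cf.\ \cite{CCT}). Consider $(P_1)$ with $d_s=d$, and put
\begin{equation}\label{param}
\begin{gathered}
a=d^2/N,\qquad R^2=a\ln(\e+\lambda K/a)+\min\{1,a\}\lambda,\\
\tau=4R/\sqrt a,\qquad w_I=\min\{|I|^{-1/2},\,a^{1/2},\,a^{-1/2}\}.
\end{gathered}
\end{equation}
Thus $\varrho^2(N,d,\alpha)=\min\{K+\lambda,R^2\}$. With $\psi(\zeta)=(|\zeta|-\tau)_+$, compute for each of the five groups $\mathcal G$
\[
S_{\mathcal G}(y)=\sum_{I\in\mathcal G}\ \sum_{\mu:\,\operatorname{Im}\mu\ge0}w_I\bigl[\psi([F_Iy](\mu))-\E\,\psi([F_I\xi](\mu))\bigr].
\]
Let $\sigma_t=\min\{t+1,N-t\}$. We reject $H_0$ if $S_{\mathcal G}(y)>\kappa R$ for some $\mathcal G$, or if $|y_t|>3R$ for some $t$ with $\sigma_t<a$. Here $\kappa$ is an absolute constant. The statistics are computed in $O(N\ln N)$ operations.

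\begin{theorem}\label{th2}
For a suitable $\kappa$, the excess test has risk at most $\alpha$ in $(P_1)$ whenever $\rho\ge O(1)R$. In $(P_1)$, and in $(P_2)$ with any $\overline\bw$, one has $\rho_*\lesssim\varrho(N,d_*,\alpha)$.
\end{theorem}

In $(P_2)$, the excess test is applied after the component of $y$ along the nuisance subspace has been replaced by simulated noise.

\section{Lower resolution bounds}\label{slow}

\begin{theorem}\label{th3}
Let $d_s\ge2$. Consider problem $(P_1)$, or problem $(P_2)$ with $1\le d_n\le N/2$ and $\overline\bw=\{2\pi l/d_n:0\le l<d_n\}$, so that the nuisances are the $d_n$-periodic sequences. Then
\[
\rho_*\gtrsim\varrho(N,d_s,\alpha).
\]
\end{theorem}

It is clear from (\ref{rate}) that
\begin{equation}\label{doubling}
\varrho(N,cd,\alpha)\le c\,\varrho(N,d,\alpha),\qquad c\ge1.
\end{equation}
Hence Theorems \ref{th2} and \ref{th3} give $\rho_*\asymp\varrho(N,d_s,\alpha)$ in $(P_1)$. They give the same for the worst nuisance in $(P_2)$ when $d_n\le\min\{O(1)d_s,N/2\}$.

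The factor $\ln N$ under the logarithm in (\ref{rate}) has a simple origin. A wave packet of unit energy and length $L$ at an end of the horizon has height about $L^{-1/2}$, and it can be built from about $\sqrt{N/L}$ frequencies. The height gained per frequency is thus the same at all scales $L$, and the least favorable signals spread their frequencies over about $\ln d$ scales.

\section{Proofs}\label{sproof}

\subsection{Preliminaries}\label{sprel}

\paragraph{Notation.} In this subsection and in the Appendix, $z$ is a complex variable. Let $\T$ be the unit circle, $m$ its normalized arc length, and $\|\cdot\|_{L_p}$ the norm of $L_p(m)$. Put
\[
\osc(f,\eta)=\sup_{|\theta|\le\eta}\|f(\e^{i\theta}\,\cdot)-f\|_{L_1}.
\]
We use two classical facts (see \cite[Chapters 4 and 7]{DL}).

First, by Jackson's theorem, for every integer $L\ge1$ there is a nonnegative trigonometric polynomial of degree $<L$ and mean $1$ whose convolution $f_L$ with any $f\in L_1$ satisfies
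\begin{equation}\label{jackson}
\|f-f_L\|_{L_1}\lesssim\osc(f,1/L).
\end{equation}
If $f$ is analytic and bounded by $1$ on the closed unit disc, then $f_L$ is an algebraic polynomial of degree $<L$, also bounded by $1$.

Second, an algebraic polynomial $P$ of degree $<L$ obeys Bernstein's inequality $\|P'\|_{L_1}\le L\|P\|_{L_1}$. Comparing $|P(\mu)|$ with the average of $|P|$ over an adjacent arc, we get
\begin{equation}\label{MZ}
\frac1L\sum_{\mu^L=1}|P(\mu)|\le\|P\|_{L_1}+\frac{2\pi}L\|P'\|_{L_1}\lesssim\|P\|_{L_1}.
\end{equation}

Theorems \ref{th1} and \ref{th2} both follow from the next statement.

\begin{proposition}\label{key}
Let $d\ge1$, $\bw\in\Omega_d$ and $0\le t<N$. There are numbers $c_I(\mu)$ such that
\[
x_t=\sum_{I\in\cI}\sum_\mu c_I(\mu)[F_Ix](\mu)\qquad\text{for all }x\in\cS[\bw],
\]
and
\begin{equation}\label{coef}
\sum_{I,\mu}|c_I(\mu)|\lesssim\frac d{\sqrt N},\qquad|c_I(\mu)|\lesssim\min\{|I|^{-1/2},\sigma_t^{-1/2}\}.
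\end{equation}
In particular, $\|x\|_\infty\lesssim\min\{1,d/\sqrt N\}\,\|x\|_*$ for all $x\in\cS_d$.
\end{proposition}

\begin{proof}
Since $\bw$ is symmetric, reversing the coefficients of $p_\bw$ changes at most their common sign. Therefore $\cS[\bw]$ is invariant under $t\mapsto N-1-t$, as is $\cI$, and we may assume that $t\le(N-1)/2$, so that $\sigma_t=t+1$. For the same reason,
\begin{equation}\label{annih}
\sum_uP_ux_u=0\quad\text{if }x\in\cS[\bw]\text{ and }P(z)=\sum_uP_uz^u\text{ is divisible by }p_\bw.
\end{equation}

\step1 Put $T=\lceil(t+1)/2\rceil$, so that $t+1\le2T\le t+2$, and define the seminorm
\begin{equation}\label{B}
B(f)=\sum_{L\in\{T,2T,4T,\dots\},\ L\le N}\sqrt L\,\osc(f,1/L).
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{mainlemma}
For every $\bw\in\Omega_d$, $d\ge1$, and every integer $T\in[1,N]$ there is a polynomial $G$ of degree at most $N/2$, divisible by $p_\bw$, such that $|G|\le1$ on $\T$ and
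\[
\sqrt T\,\bigl\|1-|G|^2\bigr\|_{L_1}+B(G)\lesssim d/\sqrt N.
\]
\end{lemma}

\step2 With this $G$, let
\[
Q(z)=z^t\bigl(1-G(z)\overline{G_T(z)}\bigr)=\sum_uQ_uz^u,\qquad z\in\T.
\]
As $\deg G_T\le T-1\le t$, the function $z^t\overline{G_T(z)}$ is an algebraic polynomial on $\T$. Thus $z^t-Q$ is divisible by $p_\bw$, and $x_t=\sum_uQ_ux_u$ by (\ref{annih}). The coefficients $Q_u$ vanish unless $t-T+1\le u\le t+N/2$, hence unless $T\le u+1\le N$. Clearly $|Q|\le2$. Since $1-G\overline{G_T}=1-|G|^2+G\,\overline{(G-G_T)}$, the lemma and (\ref{jackson}) give
\begin{equation}\label{Q1}
\sqrt T\,\|Q\|_{L_1}\lesssim d/\sqrt N.
\end{equation}

\step3 For $j\ge0$, let $\chi_j$ be the continuous function which equals $1$ at $2^j$, vanishes outside $(2^{j-1},2^{j+1})$, and is linear on $[2^{j-1},2^j]$ and on $[2^j,2^{j+1}]$. For a polynomial $P$, put $P^{(j)}(z)=\sum_u\chi_j(u+1)P_uz^u$. Then $P=\sum_{j\ge0}P^{(j)}$, and
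\begin{equation}\label{mult}
\|P^{(j)}\|_{L_p}\le\tfrac32\|P\|_{L_p},\qquad p=1,\infty.
\end{equation}
Indeed, $P^{(0)}$ is the mean of $P$. For $j\ge1$ and $b=2^{j-1}$ we have
\[
\chi_j(s)=(1-|s-2b|/b)_++\tfrac12(1-|s-3b|/b)_+,
\]
and the two triangles are the coefficient sequences of modulated Fej\'er kernels.

We have $Q^{(j)}=0$ unless $2^{j+1}>T$ and $j\le j_*+2$. Suppose that $2^j\ge8T$ and $j\le j_*+2$, and take $L\in\{T,2T,\dots\}$ with $2^{j-3}<L\le2^{j-2}$; then $L\le N$. The polynomial $P=z^t(1-G_L\overline{G_T})$ involves only powers $u$ with $u+1\le t+L\le2^{j-1}$, so $P^{(j)}=0$. Hence
\[
\|Q^{(j)}\|_{L_1}\le\tfrac32\|Q-P\|_{L_1}\le\tfrac32\|G-G_L\|_{L_1}\lesssim\osc(G,1/L).
\]
Different $j$ give different $L$. For $2^j<8T$ we use (\ref{Q1}) and (\ref{mult}). Altogether,
\begin{equation}\label{besov}
\sum_j2^{j/2}\|Q^{(j)}\|_{L_1}\lesssim\sqrt T\,\|Q\|_{L_1}+B(G)\lesssim d/\sqrt N.
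\end{equation}

\step4 Set $P_{I_j}=Q^{(j)}$ for $j\le j_*$, $P_{I_*}=Q^{(j_*+1)}+Q^{(j_*+2)}$, and $P_I=0$ for the mirror blocks. Then $Q=\sum_IP_I$, and $P_I$ involves only powers $u\in I$. By orthogonality, the numbers $c_I(\mu)=|I|^{-1/2}P_I(\bar\mu)$ give the required representation of $x_t$. By (\ref{MZ}) applied to $z^{-\min I}P_I$, we have $\sum_\mu|c_I(\mu)|\lesssim|I|^{1/2}\|P_I\|_{L_1}$, so (\ref{besov}) yields the first bound in (\ref{coef}). The second one holds because $|P_I|\le6$ on $\T$, and $P_I=0$ unless $|I|>T/2\ge\sigma_t/4$.
\end{proof}

\begin{remark}
Since $\|Q\|_{L_2}^2\le2\|Q\|_{L_1}$, (\ref{Q1}) also gives $x_t^2\lesssim d\,(N\sigma_t)^{-1/2}\|x\|_2^2$ for $x\in\cS_d$. In continuous time, Erd\'elyi \cite[Section 7]{Er} notes a gap between an upper bound with the inverse distance to the end points and a lower bound with its square root. Our inequality has the latter form.
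\end{remark}

\subsection{Proof of Theorem \ref{th1}}

For a fixed block $I$, the variables $[F_I\xi](\mu)$ with $\operatorname{Im}\mu\ge0$ are independent. They are real $\mathcal N(0,1)$ for $\mu=\pm1$, and complex with distribution $\mathcal N(0,\frac12\mathrm{Id}_2)$ otherwise. Any such variable $\eta$ satisfies
\begin{equation}\label{tail}
\Prob\{|\eta|>u\}\le2\e^{-u^2/2},\qquad u\ge0.
\end{equation}
As $\|\xi\|_*$ is a maximum of at most $5N$ such moduli, $\|\xi\|_*\le q$ with probability at least $1-\alpha$. Assume that this event occurs. If $x\in H_0$, the test accepts $H_0$: take $z=x$.

Now let $x\in H_1(\rho)$, and suppose that $H_0$ is accepted. Then $\|x-z\|_*\le3q$ for some $z\in\mathcal Z$. By \cite[Lemma 6.3]{JN}, for $\bw\in\Omega_d$ every element of $\cS^\epsilon[\bw]$ is within $N^d\epsilon$ of $\cS[\bw]$ in the norm $\|\cdot\|_\infty$. In view of (\ref{small}), we can write $x-z=s+v$ with $s\in\cS_{d_*}$ and
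\[
\|v\|_\infty\le2N^{d_n}\epsilon_n+N^{d_s}\epsilon_s\le2q/\sqrt N;
\]
in $(P_1)$ and $(P_2)$, simply $v=0$. Thus $\|v\|_*\le\|v\|_2\le2q$ and $\|s\|_*\le5q$. By Proposition \ref{key},
\[
\rho\le\|s\|_\infty+\|v\|_\infty\lesssim\min\{1,d_*/\sqrt N\}\,q.
\]
This contradicts (\ref{new}) if the constant there is large enough.\qed

\subsection{Proof of Theorem \ref{th2}}

Within a group, we index the pairs $(I,\mu)$ with $\operatorname{Im}\mu\ge0$ by $k$, and write
\[
w_k=w_I,\qquad\theta_k=[F_Ix](\mu),\qquad\eta_k=[F_I\xi](\mu),\qquad m_k=\E\psi(\eta_k)\le1.
\]
The $\eta_k$ are independent, and $\sum_kw_k^2\lesssim K$. Put $s=\lambda/R$. By (\ref{param}),
\begin{equation}\label{sw}
\tau\ge4,\qquad sw_k\le\frac{\lambda\min\{1,a\}}{R\sqrt a}\le\frac\tau4,\qquad\e^{\tau^2/2}\ge\frac{\lambda K}a\ge\frac{\lambda K}{R^2}.
\end{equation}

\step1 By (\ref{tail}), $\Prob\{\psi(\eta_k)>u\}\le2\e^{-\tau^2/2}\e^{-\tau u}$ for $u\ge0$. Hence $\E[\psi^2(\eta_k)\e^{\tau\psi(\eta_k)/4}]\lesssim\e^{-\tau^2/2}$. The inequality
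\begin{equation}\label{exp}
\e^u\le1+u+u^2\e^{|u|}
\end{equation}
then shows that $0\le\ln\E\,\e^{b(\psi(\eta_k)-m_k)}\lesssim b^2\e^{-\tau^2/2}$ for $|b|\le\tau/4$. By (\ref{sw}), there is an absolute constant $C_1$ such that, for either sign,
\begin{equation}\label{mgf}
\sum_k\ln\E\,\e^{\pm sw_k(\psi(\eta_k)-m_k)}\le C_1s^2K\e^{-\tau^2/2}\le C_1\lambda.
\end{equation}
Take $\kappa=C_1+3$. Under $H_0$, Markov's inequality gives $\Prob\{S_{\mathcal G}>\kappa R\}\le\alpha^3\le\alpha/16$ for each group. Points with $\sigma_t<a$ exist only if $a>1$. In that case there are at most $2a$ of them and $R^2\ge a+\lambda$, so the probability that $|\xi_t|\ge3R$ at one of them is at most $4a\e^{-9R^2/2}\le\alpha/2$. The probability of a false alarm is therefore at most $\alpha$.

\step2 Let $x\in\cS_d$ and $|x_t|\ge CR$, where $C\ge6$ is a large absolute constant. If $\sigma_t<a$, then $|y_t|>3R$ with probability at least $1-\alpha$. Let $\sigma_t\ge a$. The two bounds in (\ref{coef}) together give $|c_I(\mu)|\lesssim w_I$. The Fourier coefficients of $x$ of modulus at most $4\tau$ contribute $O(\tau\sqrt a)=O(R)$ to the representation of $x_t$, and conjugate $\mu$ give coefficients of equal modulus. So, if $C$ is large enough, some group $\mathcal G$ satisfies
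\[
D:=\sum_{k:\,|\theta_k|>4\tau}w_k|\theta_k|\ge(4C_1+8)R.
\]
If $|\theta_k|>4\tau$, then $\psi(\theta_k+\eta_k)-m_k\ge|\theta_k|+\eta_k'-\tau-1$, where $\eta'_k=\operatorname{Re}(\eta_k\bar\theta_k)/|\theta_k|$ is a centered Gaussian variable of variance at most $1$. By (\ref{sw}),
\[
\ln\E\,\e^{-sw_k(\psi(\theta_k+\eta_k)-m_k)}\le-sw_k\bigl(|\theta_k|-\tau-1-\tau/8\bigr)\le-sw_k|\theta_k|/2.
\]
For the other $k$, the left-hand side is at most its value at $\theta_k=0$, because $|\theta_k+\eta_k|$ is stochastically larger than $|\eta_k|$ (Anderson's inequality \cite{An}). The terms in (\ref{mgf}) being nonnegative, we obtain
\[
\Prob\{S_{\mathcal G}\le\kappa R\}\le\exp\{\kappa\lambda+C_1\lambda-\lambda D/(2R)\}\le\alpha.
\]
This proves the first claim.

\step3 In $(P_2)$, let $\Pi$ be the orthogonal projector of $\mathbf R^N$ onto the restrictions of the nuisances, and let $\xi'$ be an independent copy of $\xi$. The vector $\tilde y=y-\Pi y+\Pi\xi'$ has the distribution (\ref{obs}) with $x$ replaced by $x-z$, where $z$ is a nuisance whose restriction is $\Pi x$. Under $H_0$, $x-z$ vanishes on the horizon. Under $H_1(\rho)$, it belongs to $\cS_{d_*}$ and $\|x-z\|_\infty\ge\rho$. So the excess test with $d=d_*$, applied to $\tilde y$, is a randomized test of risk at most $\alpha$ when $\rho\ge O(1)R$.

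To obtain a deterministic test, run it with $\alpha/2$ in place of $\alpha$, which changes $R$ by a bounded factor, and output the decision that is more likely given $y$. By Markov's inequality this at most doubles the risk. Hence $\rho_*\lesssim R$. Theorem \ref{th1} gives $\rho_*\lesssim\sqrt{K+\lambda}$, and the second claim follows.\qed

\subsection{Proof of Theorem \ref{th3}}

Write $d=d_s$ and $a=d^2/N$. We use the second moment method (see, e.g., \cite{IS}) in the following form: \textsl{if $x,x'$ are independent copies of a random sequence, and}
\begin{equation}\label{crit}
\Prob\{x\in H_1(\rho)\}\ge0.98,\qquad\E\,\e^{\langle x,x'\rangle}\le\alpha^{-1/2},
\end{equation}
\textsl{then $\rho_*\ge\rho$.} Indeed, $\E\,\e^{\langle x,x'\rangle}$ is the second moment, under the law of $\xi$, of the density of the law of $x+\xi$. A test of risk at most $\alpha$ would give $0.98(1-\alpha)\le(\alpha\cdot\alpha^{-1/2})^{1/2}$ by the Cauchy--Schwarz inequality, and this is false for $\alpha\le1/4$.

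\step1 \emph{Envelopes.} For an integer $1\le k\le\sqrt N$, put $L=N/k^2$ and
\[
\phi_k(u)=D_k^4(\vartheta),\qquad D_k(\vartheta)=\frac{\sin k\vartheta}{k\sin\vartheta},\qquad\sin^2\vartheta=\frac uN,\quad0\le\vartheta\le\frac\pi2.
\]
The Fej\'er kernel $D_k^2$ is a polynomial of degree $k-1$ in $\sin^2\vartheta$, so $\phi_k$ extends to a polynomial of degree $2k-2$ in $u$. Hence every sequence $\phi_k(u)\cos(\omega(u-t))$, $u\in\mathbf Z$, lies in $\cS_{4k-2}$. Moreover,
\begin{equation}\label{env}
0\le\phi_k(u)\le\min\{1,L^2/u^2\}\ \text{ on }[0,N],\qquad\phi_k(u)\ge(2/\pi)^4>1/7\ \text{ on }[0,L].
\end{equation}
By Bernstein's inequality $|D_k'|\le k$, so the total variation of $\phi_k$ on $[0,N]$ is at most $4k\int_0^{\pi/2}|D_k|^3\,d\vartheta\lesssim1$. Let $|\theta|$ now denote the distance from $\theta$ to $2\pi\mathbf Z$. From (\ref{env}) and summation by parts we get, for $k'\le k$,
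\begin{equation}\label{abel}
\Bigl|\sum_{u=0}^{N-1}\phi_k(u)\phi_{k'}(u)\e^{i\theta u}\Bigr|\lesssim\min\{L,1/|\theta|\}\lesssim\frac L{1+L|\theta|}.
\end{equation}

\step2 \emph{A single signal.} Take $k=\min\{\lfloor(d+2)/4\rfloor,\lfloor\sqrt N\rfloor\}$ and $x_u=\phi_k(u)\cos(\pi u/d_n)$, omitting the cosine if $d_n=0$. Then $x\in\cS_d$ and $\|x\|_2^2\lesssim N/k^2\lesssim1/\min\{1,a\}$. Also $x_0=1$, and $x_{d_n}\le0$ if $d_n\ge1$, so the distance from $x$ to $H_0$ is at least $1/2$. Applying (\ref{crit}) to the multiple of $x$ with squared norm $\lambda/2$, we find
\begin{equation}\label{low1}
\rho_*^2\gtrsim\min\{1,a\}\lambda.
\end{equation}
Since $a\ge1/N$, we always have $\varrho^2\lesssim\min\{1,a\}(K+\lambda)$. Thus (\ref{low1}) proves the theorem if $\lambda\ge K$ or if $N$ is bounded. Assume from now on that $\lambda<K$ and that $N$ exceeds a large absolute constant. It remains to show that
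\begin{equation}\label{low2}
\rho_*^2\gtrsim\min\{K,\ a\ln(\e+\lambda K/a)\}.
\end{equation}
As $\rho_*$ is nondecreasing in $d$, we may assume that $a\le K$: otherwise replace $d$ by $\lfloor\sqrt{NK}\rfloor$. For the same reason we may assume that either $d=2$ or $d$ exceeds a large absolute constant. Each reduction changes the right-hand side of (\ref{low2}) by a bounded factor.

\step3 \emph{The random signal.} Let $J=\max\{1,\lfloor\frac18\log_2d\rfloor\}\lesssim K$ and $\nu=\sqrt a/J$. For $0\le j<J$ put
\[
L_j=4^{-j}N\ge N^{3/4},\qquad n_j=\Bigl\lfloor\frac d{J(2^{j+2}-2)}\Bigr\rfloor\ge1,\qquad\text{so that}\quad\frac{\nu\sqrt{L_j}}8\le n_j\le\nu\sqrt{L_j}.
\]
Let $\Xi=J\lambda/a$. If $d\ge N^{1/4}$, then $J\gtrsim K\ge a$; otherwise $\Xi\ge\lambda/a\ge\sqrt N\ge K$. In both cases $\Xi\gtrsim1$ and $\ln(\e+\Xi)\gtrsim\ln(\e+\lambda K/a)$. With a small absolute constant $c_0\le1/16$, put
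\[
\gamma^2=c_0\min\{K/a,\ \ln(\e+\Xi)\}\lesssim K,\qquad\Sigma=\gamma\sum_jn_jL_j^{-1/2}\in[\gamma\sqrt a/8,\ \gamma\sqrt a].
\]
Then $\Sigma^2\le c_0K$, and (\ref{low2}) will follow once we show that $\rho_*\gtrsim\Sigma$.

Draw independently $t$ uniform on $\{0,\dots,\lfloor N^{3/4}\rfloor-1\}$ and $\omega_{jb}$ uniform on $[\pi(b-1)/n_j,\pi b/n_j]$, for $0\le j<J$ and $1\le b\le n_j$. Let
\[
x=\gamma\sum_{j,b}f_{j,\omega_{jb},t},\qquad f_{j,\omega,t}(u)=L_j^{-1/2}\phi_{2^j}(u)\cos(\omega(u-t)).
\]
Then $x\in\cS_d$, $\|x\|_\infty\le\Sigma$ and $x_t\ge\Sigma/7$. In $(P_1)$ this gives $x\in H_1(\Sigma/7)$.

In $(P_2)$ we have $t+d_n<N$, so the distance from $x$ to $H_0$ is at least $(x_t-x_{t+d_n})/2$. If $d=2$, this equals $\Sigma(1-\cos(\omega d_n))/2$ with $\omega$ uniform on $[0,\pi]$. If $d$ is large, then so is $\min_jn_j$. Given $t$, the variable $x_{t+d_n}$ has mean zero and variance at most $\gamma^2\sum_jn_j/L_j\le\Sigma^2/\min_jn_j$, so $x_{t+d_n}\le\Sigma/14$ with probability at least $0.98$. In all cases the first condition in (\ref{crit}) holds with some $\rho\gtrsim\Sigma$.

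\step4 \emph{Correlations.} Fix $t$ and any realization $x'$, with parameters $t'$ and $\omega'_{lb}$. Let $Z_j(\omega)=\gamma\langle f_{j,\omega,t},x'\rangle$ and $L_{jl}=\min\{L_j,L_l\}=2^{-|j-l|}\sqrt{L_jL_l}$. By (\ref{abel}),
\[
|\langle f_{j,\omega,t},f_{l,\omega',t'}\rangle|\lesssim\sum_\pm\frac{2^{-|j-l|}}{1+L_{jl}|\omega\pm\omega'|}.
\]
For each $l$, the points $\pm\omega'_{lb}$ lie one in each of $2n_l$ equal arcs of the circle. Let $\delta_l(\omega)$ be the distance from $\omega$ to the nearest of them. The points outside the arc containing $\omega$ and its two neighbors contribute in total $O(2^{-|j-l|}n_lK/L_{jl})=O(\nu K/\sqrt{L_j})$. Therefore
\[
|Z_j(\omega)|\lesssim\gamma^2\Bigl[\sum_l\frac{2^{-|j-l|}}{1+L_{jl}\delta_l(\omega)}+\frac{J\nu K}{\sqrt{L_j}}\Bigr].
\]
Since $J\nu\le\sqrt K$, $J\lesssim K$ and $L_j\ge N^{3/4}$, the last term is at most $\min\{1,\sqrt\nu\,L_j^{-1/4}\}$ for large $N$. Let a bar denote the average over $\omega\in[0,\pi]$. The root mean square of the $l$th term of the sum is
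\[
\lesssim2^{-|j-l|}\sqrt{n_l/L_{jl}}=\sqrt{n_l/\max\{L_j,L_l\}}\le2^{-|j-l|/2}\sqrt\nu\,L_j^{-1/4}.
\]
Summing over $l$, we obtain, with an absolute constant $C_2$,
\begin{equation}\label{Z}
|Z_j(\omega)|\le C_2\gamma^2,\qquad\sum_jn_j\overline{Z_j^2}\le C_2\gamma^4J\nu^2=C_2\gamma^4\lambda/\Xi.
\end{equation}
The average of $\cos(\omega(u-t))$ vanishes for $u\ne t$, whence also $\sum_jn_j\overline{Z_j}\le\Sigma|x'_t|$.

\step5 \emph{The second moment.} We have $\langle x,x'\rangle=\sum_{j,b}Z_j(\omega_{jb})$, and the terms are independent given $x'$ and $t$. For each $j$, the ranges of the $\omega_{jb}$ partition $[0,\pi]$ into equal parts. By (\ref{exp}) and (\ref{Z}),
\[
\ln\E\bigl[\e^{\langle x,x'\rangle}\,\big|\,x',t\bigr]\le\sum_jn_j\bigl(\overline{Z_j}+\e^{C_2\gamma^2}\overline{Z_j^2}\bigr)\le\Sigma|x'_t|+C_2\gamma^4\e^{C_2\gamma^2}\lambda/\Xi.
\]
Since $\gamma^2\le c_0\ln(\e+\Xi)$ and $\Xi\gtrsim1$, the last term is at most $\lambda/4$ when $c_0$ is small.

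The first bound in (\ref{Z}), taken with $t=t'$, gives $\|x'\|_2^2\le C_2\gamma^2\sum_jn_j\lesssim K^{3/2}\sqrt N$. Hence $\E[\,|x'_t|\mid x']\lesssim K^{3/4}N^{-1/8}$. As $\Sigma|x'_t|\le\Sigma^2\le K/16$, and $\e^u\le1+u\e^u$ for $u\ge0$, we get for large $N$
\[
\E\bigl[\e^{\Sigma|x'_t|}\,\big|\,x'\bigr]\le1+O(1)K^{5/4}N^{-1/16}\le\sqrt2\le\e^{\lambda/4}.
\]
Thus $\E\,\e^{\langle x,x'\rangle}\le\e^{\lambda/2}=\alpha^{-1/2}$. Both conditions in (\ref{crit}) hold, and (\ref{low2}) follows.\qed

\begin{remark}\label{remone}
The sequence $\phi_k\in\cS_{2k-1}$ has $\|\phi_k\|_\infty=1$, while $\|F_{I_*}\phi_k\|_\infty\lesssim\sqrt N/k^2$ by (\ref{env}). So, for $d\le\sqrt N$, an inequality $\|x\|_\infty\le C(d)N^{-1/2}\|F_{I_*}x\|_\infty$ on $\cS_d$, as used in \cite{JN}, requires $C(d)\gtrsim d^2$.
\end{remark}

\begin{remark}\label{remn}
The dependence on $d_n$ cannot be removed from the upper bounds. Let $d_n\in[2,N]$ be even, and let $\overline\bw=\{\pm\pi l/(N-1):l=1,3,\dots,d_n-1\}$. Every nuisance satisfies $z_0+z_{N-1}=0$, so the constant $1$ is at uniform distance at least $1$ from $H_0$. The Fej\'er mean $z$ of degree $d_n-1$ of the square wave $\operatorname{sign}\sin(\pi u/(N-1))$ is a nuisance with $|1-z_u|\lesssim\min\{1,N/(d_n\sigma_u)\}$, so $\|1-z\|_2^2\lesssim N/d_n$. By (\ref{crit}), $\rho_*\gtrsim\sqrt{d_n\lambda/N}$ already for $d_s=1$. For fixed $d_s$, the worst-case exponent of $d_n$ thus lies between $1/2$ and $1$. We leave its value open.
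\end{remark}

\appendix
\section*{Appendix: Proof of Lemma \ref{mainlemma}}

Let $n=\lfloor N/4\rfloor$. If $n<2d$, then $N<8d$ and $G=0$ will do. So let $n\ge2d$ and $\delta=d/n\le1/2$. Then $n\asymp N$, and the bound to be proved is $O(\delta\sqrt n)$. We first take a polynomial $g$, divisible by $p_\bw$, whose modulus is close to $1$ on most of the circle. We then damp $g$ around the arcs where it is small, since this is where its phase turns rapidly.

\step1 \emph{Properties of $B$.} By (\ref{B}),
\begin{equation}\label{Bprop}
B(f)\lesssim\sqrt n\,\|f\|_{L_1},\qquad B(f\tilde f)\le B(f)+B(\tilde f)\ \text{ if }|f|,|\tilde f|\le1.
\end{equation}
Suppose that, for some $\zeta\in\T$ and $M,\beta>0$, the function $F(\theta)=f(\zeta\e^{i\theta})$ is smooth and satisfies $|F'(\theta)|\le M/(|\theta|+\beta)^2$ on $[-\pi,\pi]$. We claim that
\begin{equation}\label{bump}
B(f)\lesssim M\min\{\beta^{-1/2},\ \beta^{-1}T^{-1/2}\}.
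\end{equation}
Let $0<\eta\le1$. If $\eta\le\beta$, then $\osc(f,\eta)\le\eta\int_{-\pi}^\pi|F'|\lesssim M\eta/\beta$. If $\eta>\beta$, we split $\int|F(\theta+h)-F(\theta)|\,d\theta$, where $|h|\le\eta$, into two parts. Since $|F(\theta)-F(\pi)|\le M/(|\theta|+\beta)$, the part $|\theta|\le2\eta$ is at most $4M\ln(1+3\eta/\beta)$. The rest is at most $\eta\int_{\eta\le|\theta|\le\pi}|F'|\le2M$. In both cases $\osc(f,\eta)\lesssim M\ln(1+\eta/\beta)$. Now the sum of $\sqrt L\ln(1+1/(L\beta))$ over any geometric progression of ratio $2$ is $O(\beta^{-1/2})$. Over $L\ge T$ it is also $O(\beta^{-1}T^{-1/2})$, because $\ln(1+u)\le u$. This proves (\ref{bump}).

\step2 \emph{The Christoffel function} (cf.\ \cite[Section 2]{Os}). Let $p_\bw b_1,\dots,p_\bw b_{n+1-d}$ be an orthonormal basis, in $L_2(m)$, of the polynomials of degree at most $n$ which are divisible by $p_\bw$. It extends to an orthonormal basis of all polynomials of degree at most $n$, and the squared moduli of the elements of such a basis sum to $n+1$ on $\T$. By the Fej\'er--Riesz theorem, $(n+1)^{-1}\sum_k|b_k|^2=|b|^2$ on $\T$ for a polynomial $b$ of degree at most $n-d$ without zeros in the open unit disc. So $g=p_\bw b$ has degree at most $n$, has no zeros in the open disc, and satisfies
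\begin{equation}\label{g}
|g|\le1,\qquad\int(1-|g|^2)\,dm=\frac d{n+1}\le\delta.
\end{equation}

\step3 \emph{Factorization of $g$.} The function $v=-\ln|g|\ge0$ is the Poisson integral of its boundary values. For $|z_0|\ge1$, $\zeta\in\T$ and $0<r<1$ we have
\[
|r\zeta-z_0|^2-r|\zeta-z_0|^2=(1-r)(|z_0|^2-r)\ge0.
\]
Applying this to each zero $z_0$ of $g$, we get
\begin{equation}\label{radial}
v(r\zeta)\le v(\zeta)+\tfrac n2\ln(1/r).
\end{equation}
By (\ref{g}), the set $U=\{\zeta\in\T:v(\zeta)>1\}$ has measure at most $\delta/(1-\e^{-2})<1$. It is a finite union of disjoint open arcs $A$. Let $\ell_A=m(A)$, and let $\zeta_A$ be an end point of $A$, so that $v(\zeta_A)=1$. The Poisson kernel of the point $\e^{-\ell_A}\zeta_A$ is $\gtrsim1/\ell_A$ on $A$. Hence, by (\ref{radial}),
\begin{equation}\label{mass}
\int_Av\,dm\lesssim\ell_A\,v(\e^{-\ell_A}\zeta_A)\le\ell_A(1+n\ell_A/2).
\end{equation}
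Call $A$ \emph{long} if $\ell_A\ge1/n$, and let $A_0$ be the complement in $\T$ of the union of the long arcs. We have $v\lesssim1-|g|^2$ outside $U$, and the arcs which are not long carry mass $O(\ell_A)$ by (\ref{mass}). Therefore
\begin{equation}\label{rest}
\int_{A_0}v\,dm\lesssim\delta.
\end{equation}
From now on, $A$ runs over the long arcs. Put $M_A=n\ell_A^2$. By (\ref{mass}) and $m(U)\lesssim\delta$,
\begin{equation}\label{long}
\int_Av\,dm\lesssim M_A,\qquad\sum_A\sqrt{M_A}\lesssim\delta\sqrt n,\qquad\#\{A\}\lesssim n\delta.
\end{equation}
For $E\subset\T$ let
\[
g_E=\e^{-\Phi_E},\qquad\Phi_E(z)=\int_E\frac{\zeta+z}{\zeta-z}\,v(\zeta)\,dm(\zeta).
\]
In the open disc, $\operatorname{Re}\Phi_E\ge0$, and $g$ equals $g_{A_0}\prod_Ag_A$ up to a constant factor of modulus $1$.

\step4 \emph{Definition of $G$.} Put
\[
\beta_A=\min\bigl\{M_A,\sqrt{M_A/T}\bigr\},\qquad h_A(z)=\frac{1-\bar\zeta_Az}{1-\bar\zeta_Az+\beta_A},\qquad H=\prod_Ah_A^2,\qquad G=gH_n,
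\]
where $H_n$ is the Jackson mean of $H$. On the closed disc $\operatorname{Re}(1-\bar\zeta_Az)\ge0$. So, with $u=|z-\zeta_A|$,
\begin{equation}\label{h}
|h_A|\le1,\qquad|h_A(z)|\lesssim\frac u{u+\beta_A},\qquad|h_A'(z)|\lesssim\frac{\beta_A}{(u+\beta_A)^2}.
\end{equation}
Thus $G$ is a polynomial of degree at most $2n\le N/2$, divisible by $p_\bw$ and bounded by $1$. Next,
\[
\|h'_A\|_{L_1}=\int\frac{\beta_A\,dm(\zeta)}{|1+\beta_A-\zeta|^2}=\frac1{2+\beta_A},
\]
so $\|H'\|_{L_1}\le\#\{A\}$. By (\ref{jackson}) and (\ref{long}),
\begin{equation}\label{trunc}
\|H-H_n\|_{L_1}\lesssim\|H'\|_{L_1}/n\lesssim\delta.
\end{equation}
Also, by (\ref{long}),
\[
\int(1-|H|^2)\,dm\le1-|H(0)|^2=1-\prod_A(1+\beta_A)^{-4}\le4\sum_A\beta_A\lesssim\delta\sqrt{n/T}.
\]
Since $1-|G|^2\le(1-|g|^2)+(1-|H|^2)+2|H-H_n|$ and $T\lesssim n$, we conclude that
\[
\sqrt T\,\bigl\|1-|G|^2\bigr\|_{L_1}\lesssim\delta\sqrt n.
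\]

\step5 \emph{The bound on $B(G)$.} Let $r=1-1/n\ge1/2$, and write $f^{[r]}(z)=f(rz)$. The integral means of an analytic function increase with the radius. Applied to $z^{2n}P(1/z)$, this shows that
\[
\|P\|_{L_1}\le r^{-2n}\|P^{[r]}\|_{L_1}\le16\|P^{[r]}\|_{L_1}
\]
for every polynomial $P$ of degree at most $2n$. Taking $P=G(\e^{i\theta}\,\cdot)-G$, we get $B(G)\le16B(G^{[r]})$. By the same monotonicity and (\ref{trunc}), $\|(G-gH)^{[r]}\|_{L_1}\lesssim\delta$. Now (\ref{Bprop}) gives
\begin{equation}\label{split}
B(G)\lesssim\delta\sqrt n+B\bigl(g_{A_0}^{[r]}\bigr)+\sum_AB\bigl((g_Ah_A^2)^{[r]}\bigr).
\end{equation}

\step{5.1} For fixed $\zeta\in\T$, the function $z\mapsto(\zeta+rz)/(\zeta-rz)$ satisfies the assumption of (\ref{bump}) with $M=O(1)$ and $\beta=1/n$, so its seminorm is $O(\sqrt n)$. The map $\Phi\mapsto\e^{-\Phi}$ is $1$-Lipschitz in the right half-plane. By (\ref{rest}),
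\[
B\bigl(g_{A_0}^{[r]}\bigr)\le B\bigl(\Phi_{A_0}^{[r]}\bigr)\lesssim\delta\sqrt n.
\]

\step{5.2} Fix a long arc $A$, let $z=r\zeta_A\e^{i\theta}$ with $|\theta|\le\pi$, and let $u=|z-\zeta_A|$, so that $u\gtrsim|\theta|$. If $u\ge4\pi\ell_A$, then $z$ is at distance at least $u/2$ from $A$, and $|g_A'(z)|\le|\Phi_A'(z)|\lesssim M_A/u^2$ by (\ref{long}). If $u<4\pi\ell_A$, Cauchy's estimate gives the same bound:
\[
|g_A'(z)|\le\frac1{1-r}=n=\frac{M_A}{\ell_A^2}\lesssim\frac{M_A}{u^2}.
\]
Together with (\ref{h}) and $\beta_A\le M_A$, this yields
\[
|(g_Ah_A^2)'(z)|\lesssim\frac{M_A}{(u+\beta_A)^2}\lesssim\frac{M_A}{(|\theta|+\beta_A)^2}.
\]
We apply (\ref{bump}), using the first term of the minimum if $\beta_A=M_A$ and the second one if $\beta_A=\sqrt{M_A/T}$. In both cases
\[
B\bigl((g_Ah_A^2)^{[r]}\bigr)\lesssim\sqrt{M_A}.
\]
By (\ref{long}) and (\ref{split}), $B(G)\lesssim\delta\sqrt n\asymp d/\sqrt N$, and the lemma is proved.\qed

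\end{document}
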